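\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=2.5cm]{geometry}
\setenumerate[1]{label=(\roman*)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spec}{Sp}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{eg}{Example}

\title{Complete integrability and exact growth rates\\ for the quadratic Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\refname}{Bibliography}
\maketitle

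\begin{abstract}
We study the quadratic Szeg\H{o} equation on the torus,
\[ i\partial_tu=2J\Pi(|u|^2)+\bar Ju^2,\qquad J=\int_{\mathbb T}|u|^2u,\]
for which Thirouin found commuting conservation laws $\sigma_k^2$, $\ell_k$. We show that they make the equation Liouville integrable on all the invariant manifolds $\V(d)$ of rational functions. For every $s>\frac12$ and every solution in $H^s$, we prove that $|t|^{-1}\log\|u(t)\|_{H^s}$ has a limit, which we compute from the conservation laws. For a non-stationary solution, it is positive if and only if some $\ell_k$ vanishes. Rational solutions either are quasi-periodic or grow exponentially. Generic smooth solutions are recurrent, but exceed any prescribed subexponential rate along a sequence of times.
\end{abstract}

\section{Introduction}

\paragraph{The equation.}
Equip $L^2(\mathbb T)$ with the inner product $(f|g)=\int_{\mathbb T}f\bar g$, the measure being normalized. Let $\Pi$ be the orthogonal projector onto the space $L^2_+$ of functions with nonnegative frequencies, which we also view as holomorphic functions of $z$ in the unit disc. We write $G_+=G\cap L^2_+$. The quadratic Szeg\H{o} equation
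\begin{equation}\label{quad}
i\partial_tu=2J\Pi(|u|^2)+\bar Ju^2,\qquad J=\int_{\mathbb T}|u|^2u,\qquad u(0)=u_0,
\end{equation}
is the Hamiltonian system associated with $\frac12|J|^2$ and the symplectic form $\im(\cdot|\cdot)$. It conserves $|J|$, the mass $Q=\|u\|_{L^2}^2$ and the momentum $M=\sum n|\hat u(n)|^2$. Solutions with $J=0$ are stationary. Thirouin \cite{Th1} introduced this equation, solved it globally in $H^s_+$ for $s\geq\frac12$, and showed that Sobolev norms grow at most exponentially.

\paragraph{Hankel operators and conservation laws.}
For $u\in H^{1/2}_+$, define the antilinear operators $H_uh=\Pi(u\bar h)$ and $K_u=H_uS=S^*H_u$, where $S$ is the multiplication by $z$. The operator $K_u^2$ is nonnegative, with trace $M$. Let $\sigma_1^2>\sigma_2^2>\cdots$ be its distinct nonzero eigenvalues, put $\sigma_\infty=0$, and let $P_k$ be the orthogonal projector onto $F_k=\ker(K_u^2-\sigma_k^2)$. Set
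\[ w=\Pi(|u|^2),\quad u_k=P_ku,\quad w_k=P_kw,\quad \ell_k=(2Q+\sigma_k^2)\|u_k\|_{L^2}^2-\|w_k\|_{L^2}^2.\]
Sums over $k$ include $k=\infty$, and ``$k$ finite'' means $\sigma_k>0$. The main result of \cite{Th3} is that the $\sigma_k^2$ and the $\ell_k$ are conservation laws in involution. They satisfy $\sum\ell_k=Q^2$ and $\sum(Q+\sigma_k^2)\ell_k=|J|^2$.

The set $\V(d)=\{u\mid\rk H_u+\rk K_u=d\}$ is a connected K\"ahler manifold of complex dimension $d$, made of rational functions \cite{GG1} and invariant under \eqref{quad} \cite{Th2}. On it $\rk K_u=N:=\lfloor d/2\rfloor$. On the open subset where the nonzero eigenvalues of $K_u^2$ are simple, consider the $\R^d$-valued map
\[ \mathcal I=(\sigma_1^2,\dots,\sigma_N^2,\ell_1,\dots,\ell_N),\quad\text{with the additional component $\ell_\infty$ if $d$ is odd}.\]
The independence of these functions and the compactness of their level sets were left open in \cite{Th3}.

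\begin{thm}\label{T1}
Let $d\geq2$.
\begin{enumerate}
\item Outside a closed null subset of $\V(d)$, the map $\mathcal I$ is defined and has rank $d$.
\item A nonempty level set of $\mathcal I$ on which $J\neq0$ is compact if and only if $\ell_1\cdots\ell_N\neq0$.
\end{enumerate}
Hence almost every point of $\V(d)$ lies on an invariant Lagrangian torus, near which \eqref{quad} has action-angle coordinates.
\end{thm}

\paragraph{The rate of growth of Sobolev norms.}
For any $u\in H^{1/2}_+$, we introduce
\begin{equation}\label{Delta}
\Delta(\lambda)=\Big(2\lambda+2Q-\sum_k\frac{\ell_k}{\lambda-\sigma_k^2}\Big)^2-4\lambda(\lambda+2Q),\qquad
E=\overline{\{\lambda\in\R\setminus\spec K_u^2\mid\Delta(\lambda)>0\}}.
\end{equation}
Suppose $J\neq0$. We shall see that there is a unique continuous function $g$ on $\C$ which vanishes on $E$, is harmonic on $\C\setminus E$, and satisfies $g(\lambda)-\re\sqrt\lambda\to0$ as $|\lambda|\to\infty$. It is the Martin function of $\C\setminus E$. We set
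\[ \gamma(u)=|J|\,\sup_k g(\sigma_k^2),\]
and $\gamma(u)=0$ if $J=0$. By Proposition \ref{gap} below,
\begin{equation}\label{crit}
\gamma(u)>0\iff J\neq0\text{ and }\ell_k=0\text{ for some finite }k.
\end{equation}
Our main result requires neither rationality nor simplicity of the spectrum.

\begin{thm}\label{T2}
Let $u$ be the solution of \eqref{quad} with $u_0\in H^{1/2}_+$.
\begin{enumerate}
\item The orbit $\{u(t)\mid t\in\R\}$ is relatively compact in $H^{1/2}_+$ if and only if $\gamma(u_0)=0$.
\item If $u_0\in H^s_+$ with $s>\frac12$, then
\[ \lim_{t\to\pm\infty}\frac{\log\|u(t)\|_{H^s}}{|t|}=(2s-1)\,\gamma(u_0).\]
\end{enumerate}
\end{thm}

More can be said for rational data, and for generic data.

\begin{thm}\label{T3}
Let $u_0\in\V(d)$, with $d$ arbitrary.
\begin{enumerate}
\item If $\gamma(u_0)=0$, then $u$ is quasi-periodic with values in every $H^s_+$.
\item If $\gamma=\gamma(u_0)>0$, then for every $s>\frac12$ there is $C>0$ such that
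\[ C^{-1}e^{(2s-1)\gamma|t|}\leq\|u(t)\|_{H^s}\leq Ce^{(2s-1)\gamma|t|},\qquad t\in\R.\]
\end{enumerate}
\end{thm}

Here a quasi-periodic function is a continuous function on a finite-dimensional torus, evaluated along a linear flow.

\begin{thm}\label{T4}
The polynomials $u_0$ such that $\gamma(u_0)>0$ are dense in $C^\infty_+$. Moreover, let $\phi:\R_+\to[1,\infty)$ satisfy $\log\phi(t)=o(t)$. For $u_0$ in a dense $G_\delta$ subset of $C^\infty_+$, we have
\[ \limsup_{t\to+\infty}\frac{\|u(t)\|_{H^s}}{\phi(t)}=+\infty\quad\text{for all }s>\tfrac12,\]
and $u(t_n)\to u_0$ in $C^\infty_+$ for some sequence $t_n\to+\infty$.
\end{thm}

These statements compare with earlier work as follows.
\begin{itemize}
\item Unbounded solutions were classified on $\V(3)$ in \cite{Th1} and on $\V(4)$ in \cite[Theorem 3]{Th3}. On $\V(d)$, the vanishing of some $\ell_k$ was known to be necessary for growth \cite[Corollary 1.3]{Th3}. Theorem \ref{T3} proves the converse for non-stationary solutions. It also rules out polynomial and intermittent growth on $\V(d)$, which answers a question of \cite{Th3}.
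\item It is asked in \cite{Th1} whether the alternative ``bounded or exponentially growing'' holds beyond $\V(3)$. It holds for all rational data and fails for generic smooth data. By Theorem \ref{T2}, recurrent solutions have $\gamma=0$, so no exponential $\phi$ can be allowed in Theorem \ref{T4}.
\item For the cubic Szeg\H{o} equation, G\'erard and Grellier proved the quasi-periodicity of rational solutions \cite{GG2} and generic superpolynomial growth \cite{GG3}. For a linear perturbation of that equation, Xu \cite{Xu} obtained Liouville integrability, a necessary condition for growth, and exponentially growing examples.
\end{itemize}

\begin{eg}
On $\V(4)$ with $\ell_1=0$, we have $\ell_2=Q^2$ and $E=(-\infty,\lambda_0]$, where $\lambda_0=\sigma_2^2+\frac{Q^2}{4(Q+\sigma_2^2)}$. Thus $g=\re\sqrt{\lambda-\lambda_0}$ and $2\gamma=Q\sqrt{4(Q+\sigma_2^2)(\sigma_1^2-\sigma_2^2)-Q^2}$. This is the decay rate of $\|u_1\|_{L^2}^2$ computed in \cite[Section 4]{Th3}.
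\end{eg}

\paragraph{About the method.}
We gather the projections $u_k,w_k$ into a $2\times2$ Lax matrix whose determinant is essentially $\Delta$. A monotonicity property forces $\sigma_k^2$ into a gap of $E$ when $\ell_k=0$. The maximum principle then gives the exact decay rate of $(u_k,w_k)$, and uniform $L^p$ resolvent bounds convert it into a frequency scale. Several classical ideas are used: Lax matrices built from squared eigenfunctions, as in the Neumann problem \cite{Mo}, the link between Lyapunov exponents and Martin functions \cite{SY}, and Dubrovin's equations \cite{Du}. The Baire argument follows \cite{Ha,GG3}; see also \cite{GP}.

\paragraph{Open questions.}
We do not describe the image of $\mathcal I$, nor construct global action-angle coordinates. We also do not know whether non-rational solutions with $\gamma=0$ are almost periodic in $H^{1/2}$.

\paragraph{Plan of the paper.}
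Section \ref{S2} contains preliminaries on $K_u$. Section \ref{S3} studies the Lax matrix, and Section \ref{S4} proves Theorem \ref{T2}. Theorems \ref{T3} and \ref{T1} are proved in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

\section{Preliminaries: the eigenspaces of $K_u^2$}\label{S2}

Throughout, $u\neq0$, $H=H_u$, $K=K_u$, and $\|\cdot\|$ is the norm of $L^2$ or an operator norm. We put
\[ \omega_k=\sqrt{2Q+\sigma_k^2},\qquad \eps_k=\big(\omega_k^2\|u_k\|^2+\|w_k\|^2\big)^{1/2},\qquad\Omega=\sum_k\eps_k^2.\]
Note that $\eps_k^2\geq|\ell_k|$, and that $2Q^2\leq\Omega\leq C(Q,M)$. Constants never depend on time.

\paragraph{Algebraic identities.}
Recall that $(Hh_1|h_2)=(Hh_2|h_1)$, $H1=u$, $Hu=w$, and $K^2=S^*H^2S=H^2-(\cdot|u)u$. Since $SS^*=I-(\cdot|1)1$, this gives
\begin{equation}\label{comm}
K^21=w-(1|u)u,\qquad K^2S^*-S^*K^2=(\cdot|u)S^*u-(\cdot|1)S^*w.
\end{equation}
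In particular,
\begin{equation}\label{linf}
w_\infty=(1|u)u_\infty,\qquad\ell_\infty=\big(2Q-|(u|1)|^2\big)\|u_\infty\|^2.
\end{equation}
On $\V(d)$, we have $u\in\Ran K$ exactly when $d$ is even. So $\eps_\infty=0$ for even $d$, and $\ell_\infty>0$ for odd $d$. The next lemma is a variant of the resolvent identities of \cite{GG3,Xu,Th3}.

\begin{lemma}\label{det}
For real $\lambda\notin\spec K^2$,
\[ \Delta(\lambda)=\Big(\sum_k\frac{\eps_k^2}{\lambda-\sigma_k^2}\Big)^2-4(\lambda+2Q)\Big|\sum_k\frac{(u_k|w_k)}{\lambda-\sigma_k^2}\Big|^2.\]
\end{lemma}

\begin{proof}
Both sides extend holomorphically to $\C\setminus\spec K^2$, so we may take $\lambda$ large. Let $R=(\lambda-K^2)^{-1}$ and
\[ a=1-(Ru|u),\qquad b=(Ru|w),\qquad c=\lambda+Q+(Rw|w).\]
Then $R':=(\lambda-H^2)^{-1}=R+a^{-1}(\cdot|Ru)Ru$, so that $(R'u|u)=a^{-1}-1$ and $(R'w|w)=(Rw|w)+|b|^2/a$. Since $w=Hu$, we also have $(R'w|w)=\lambda(R'u|u)-Q$. Therefore $ac+|b|^2=\lambda$. Next, $((2Q+K^2)Ru|u)=(\lambda+2Q)(1-a)-Q$, whence
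\[ \sum_k\frac{\eps_k^2}{\lambda-\sigma_k^2}=c-(\lambda+2Q)a,\qquad 2\lambda+2Q-\sum_k\frac{\ell_k}{\lambda-\sigma_k^2}=c+(\lambda+2Q)a.\]
It remains to subtract the squares.
\end{proof}

Let $k$ be finite. Comparing the double poles at $\sigma_k^2$, we get
\begin{equation}\label{casimir}
\ell_k^2=\eps_k^4-4\omega_k^2|(u_k|w_k)|^2,
\end{equation}
which says that $u_k$ and $w_k$ are collinear. Let $F_k'=F_k\cap\{u,w\}^\perp$. By \eqref{comm}, $F_k'\perp1$ and $S^*F_k'\subset F_k$. If $F_k'$ were equal to $F_k$, all the Fourier coefficients of its elements would vanish. Hence $\eps_k>0$, and $u_k,w_k$ span a line $\C e_k$, with $\|e_k\|=1$. These two facts are also in \cite[Lemma 3.3]{Th3}.

\paragraph{Evolution.}
Let $u$ be a smooth solution, meaning that $u_0\in H^s_+$ for some $s>\frac12$. Define $Bh=-i\Pi((\bar Ju+J\bar u)h)$, and the unitary operators $U(t)$ by $\dot U=BU$, $U(0)=I$. By \cite[Theorem 1 and Lemma 3.1]{Th3},
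\begin{equation}\label{lax}
K_{u(t)}=UK_{u_0}U^*,\qquad\dot u=Bu-iJw,\qquad\dot w=Bw+i\bar J(2Q+K^2)u.
\end{equation}
As $J=(u|w)$, it follows that $\dot J=-i\Omega J$. From $S^*BS=B$ we get $[S^*,B]=(\cdot|1)S^*B1$, that is,
\begin{equation}\label{shift}
\frac d{dt}U^*S^*Uh=-i\bar J\,(Uh|1)\,U^*S^*u.
\end{equation}

Solutions in $H^{1/2}_+$ are handled by approximation. If smooth data $u_0^j$ tend to $u_0$ in $H^{1/2}$, then $u^j(t)\to u(t)$ in $L^2$ by \cite[Theorem 1]{Th1}. Thus $M(u(t))\leq M(u_0)$, with equality by reversing time, and so $u^j(t)\to u(t)$ in $H^{1/2}$. Consequently the eigenvalues of $K^2$, their multiplicities, and the function $\sum\ell_k/(\lambda-\sigma_k^2)$ are still conserved.

The following lemma deals with multiple eigenvalues. It is a form of the invariance of Blaschke products found in \cite{Xu,Th3}.

\begin{lemma}\label{point}
Let $u_0\in H^{1/2}_+$ and let $k$ be finite. There is $C>0$ such that, for all $t\in\R$ and $h\in F_k(t)$, we have $|h|\leq C\|h\|\,|e_k(t)|$ almost everywhere on $\mathbb T$.
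\end{lemma}

\begin{proof}
Fix $t$. We first construct a unitary map $W:F_k(0)\to F_k(t)$ such that $WF_k'(0)=F_k'(t)$ and $S^*W=WS^*$ on $F_k'(0)$. For a smooth solution and any $h\in L^2_+$, put $\alpha=(u|Uh)$, $\beta=(w|Uh)$ and $h'=(K_{u_0}^2-\sigma_k^2)h$. By \eqref{lax} and \eqref{comm},
\[ \dot\alpha=-iJ\beta,\quad\dot\beta=i\bar J\big((2Q+\sigma_k^2)\alpha+(u|Uh')\big),\quad\sigma_k^2(1|Uh)=\beta-(1|u)\alpha-(1|Uh').\]
If $h\in F_k'(0)$, then $\alpha$, $\beta$ and $(1|Uh)$ vanish identically, and $W=U(t)$ works by \eqref{shift}.

In general, apply these identities to the approximations $u^j$, keeping the number $\sigma_k$ and the vector $h\in F_k(0)$ attached to $u_0$. We have $\|(K_{u^j(t)}^2-\sigma_k^2)U^j(t)h\|=\|h'\|\to0$, so a subsequence of $U^j(t)|_{F_k(0)}$ converges to a unitary map $W$ onto $F_k(t)$. If $h\in F_k'(0)$, then $\alpha$, $\beta$ and $(1|U^jh)$ tend to $0$ locally uniformly in time by Gronwall's lemma. So $W$ has the required properties.

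Let $e=e_k(0)$, and define a contraction $V$ of $F_k(0)$ by $V=S^*$ on $F_k'(0)$ and $Ve=0$. Since $S^*$ has no eigenvalue of modulus one, neither has $V$. Hence $(I-zV)^{-1}$ is bounded uniformly for $|z|\leq1$. For $f\in F_k'(0)$ and $|z|<1$ we have $(Wf)(z)=z(WVf)(z)$. Thus $(Wf)(z)-z(WVf)(z)=(f|e)(We)(z)$ for all $f\in F_k(0)$, that is,
\[ (Wh)(z)=\big((I-zV)^{-1}h\,\big|\,e\big)\,(We)(z),\qquad h\in F_k(0).\]
As $We$ is a unimodular multiple of $e_k(t)$, the lemma follows.
\end{proof}

\paragraph{Uniform $L^p$ bounds.}
Call $p$ \emph{admissible} if $2<p<\infty$, or if $p=\infty$ and $K$ has finite rank. For finite $k$, let $R_k=(K^2-\sigma_k^2)^{-1}(I-P_k)$ be the reduced resolvent.

\begin{lemma}\label{Lp}
For finite $k$ and admissible $p$, the $L^p$ norms of $u_k$, $w_k$, $R_kS^*u$ and $R_kS^*w$ are bounded in terms of $p$, $k$, $Q$ and the eigenvalues of $K^2$ with their multiplicities.
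\end{lemma}

\begin{proof}
Let $p<\infty$. The functions $u,w,S^*u,S^*w$ are bounded in $L^p$ by the Sobolev embedding, and $P_k,R_k$ are contour integrals of the resolvent. It thus suffices to bound $(\lambda-K^2)^{-1}$ on $L^p_+$ when $\operatorname{dist}(\lambda,\spec K^2)\geq\delta>0$. Note that $|\lambda|\geq\delta$.

We use two classical facts \cite[Chapters 1 and 4]{Pe}. By the theorems of Nehari and M.~Riesz, the norm of a Hankel operator on $L^p_+$ is at most $C_p$ times its norm on $L^2_+$. By the Adamyan--Arov--Krein theorem, there is a Hankel operator $K'$ of rank at most $m$ such that $\|K-K'\|$ is the $(m+1)$-th singular value of $K$, which is at most $\sqrt{M/(m+1)}$.

Choose $m=m(p,\delta,M)$ so that $\mathcal A=(K-K')^2$ has norm at most $\delta/2$ on $L^2_+$ and on $L^p_+$. Then $\mathcal B=K^2-\mathcal A$ and $\mathcal G=(\lambda-\mathcal A)^{-1}\mathcal B$ have rank at most $2m$ and are uniformly bounded on both spaces. Moreover
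\[ \lambda-K^2=(\lambda-\mathcal A)(I-\mathcal G),\qquad(I-\mathcal G)^{-1}=I+(\lambda-K^2)^{-1}\mathcal B.\]
The last operator is uniformly bounded on $L^2_+$, so the eigenvalues of $\mathcal G$ stay away from $1$. By the Cayley--Hamilton theorem, $\chi(\mathcal G)=0$ for a monic polynomial $\chi$ of degree at most $2m+1$, whose roots are bounded and stay away from $1$. Hence $(I-\mathcal G)^{-1}$ is the value at $\mathcal G$ of the polynomial $\frac{\chi(1)-\chi(X)}{\chi(1)(1-X)}$, which has bounded coefficients. This gives the bound on $L^p_+$.

Now let $K$ have finite rank. Since $\hat u(2j+1)=(Kz^j|z^j)$ and $\hat u(2j+2)=(Kz^{j+1}|z^j)$, we have $\sum|\hat u(n)|\leq\sqrt Q+2\tr\sqrt{K^2}$, as in \cite{GG1}. So $u$ and $w$ are uniformly bounded in the Wiener algebra, and $K$ acts on it with bounded norm. Finally, $P_k$ and $R_k$ are polynomials in $K^2$ whose coefficients depend only on the spectrum.
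\end{proof}

\section{A Lax matrix for the conservation laws $\ell_k$}\label{S3}

\subsection{The matrix $L$ and the set $E$}

Write $J=\kappa e^{i\theta}$ with $\kappa=|J|$, taking $\theta=0$ if $J=0$. Let $q=-ie^{i\theta}w$, so that $(u|q)=i\kappa$. Let $q_k=P_kq$, and let $G_k$ be the real part of the Gram matrix of
\[ X_k=\frac{\omega_ku_k+q_k}{\sqrt2},\qquad Y_k=\frac{i(\omega_ku_k-q_k)}{\sqrt2}.\]
With
\[ \Gamma_k=\begin{pmatrix}\re(u_k|q_k)&-\im(u_k|q_k)\\-\im(u_k|q_k)&-\re(u_k|q_k)\end{pmatrix},\qquad\Sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\]
we have $G_k=\frac12\eps_k^2I+\omega_k\Gamma_k$ and $\tilde G_k:=\Sigma G_k\Sigma^T=\frac12\eps_k^2I-\omega_k\Gamma_k$. These matrices are nonnegative, with trace $\eps_k^2$. Their determinant is $\ell_k^2/4$ by \eqref{casimir}, which also holds for $k=\infty$ by \eqref{linf}. Put $L_\infty=2\sum\Gamma_k=-2\kappa\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
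\begin{equation}\label{L}
L(\zeta)=L_\infty+\sum_k\Big(\frac{G_k}{\zeta-\omega_k}+\frac{\tilde G_k}{\zeta+\omega_k}\Big)=\zeta\sum_k\frac{\eps_k^2I+2\zeta\Gamma_k}{\zeta^2-\omega_k^2}.
\end{equation}
From now on $\lambda=\zeta^2-2Q$. The second expression and Lemma \ref{det} give
\begin{equation}\label{detL}
\det L(\zeta)=\zeta^2\Delta(\lambda).
\end{equation}
Since $\sum(G_k+\tilde G_k)=\Omega I$, the first expression shows that $L'(\zeta)$ is negative definite for real $\zeta$ away from the singularities. It also shows that $\im L(\zeta)$ is negative definite for $\im\zeta>0$. In particular, $\det L$ has no non-real zero.

\begin{prop}\label{gap}
The set $E$ contains $(-\infty,0]$, and each of its points lies in a nontrivial interval contained in $E$. It is bounded above if $J\neq0$. For finite $k$, we have $\sigma_k^2\notin E$ if and only if $\ell_k=0$.
\end{prop}

\begin{proof}
We have $\Delta>0$ on $(-2Q,0)$ by \eqref{Delta}, and on $(-\infty,-2Q]$ by Lemma \ref{det}. As $\Delta$ is meromorphic on $\C\setminus\{0\}$, the first assertion follows. The second one comes from $\det L_\infty=-4\kappa^2$. If $\ell_k\neq0$, then $\Delta\to+\infty$ at $\sigma_k^2$, so $\sigma_k^2\in E$.

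Suppose $\ell_k=0$. Then $G_k=\operatorname{diag}(\eps_k^2,0)$ in some orthonormal basis of $\R^2$. In this basis $L_{11}=\eps_k^2/(\zeta-\omega_k)+O(1)$, while $L_{12}$ and $L_{22}$ are holomorphic at $\omega_k$. By \eqref{Delta} and \eqref{detL}, $\det L$ has no pole at $\omega_k$. This forces $L_{22}(\omega_k)=0$, and then
\[ \omega_k^2\Delta(\sigma_k^2)=\eps_k^2L_{22}'(\omega_k)-L_{12}(\omega_k)^2.\]
Every term of \eqref{L} gives a nonpositive contribution to $L_{22}'(\omega_k)$, and that of $\tilde G_k$ is $-\eps_k^2/(4\omega_k^2)$. Hence $\Delta(\sigma_k^2)<0$.
\end{proof}

Let $J\neq0$. By the proposition, $\C\setminus E$ is a domain whose boundary points, including $\infty$, are regular for the Dirichlet problem. We obtain $g$ by subtracting from $\re\sqrt\lambda$ the bounded harmonic function with boundary values $\re\sqrt\lambda$ on $E$ and $0$ at $\infty$. By the maximum principle, $g$ is unique and positive outside $E$. This proves \eqref{crit}.

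\begin{rem}
On $\V(2N)$, let $\sigma_k$ be the smallest nonzero singular value. Since $\eps_\infty=0$ and $L(0)=0$, the matrix $L$ is negative definite on $(0,\omega_k)$. So $\sigma_k^2\in E$ and $\ell_k\neq0$. In particular $\ell_2$ never vanishes on $\V(4)$, which answers another question of \cite{Th3}.
\end{rem}

\subsection{Evolution of $L$}

Let $u$ be a solution with $\kappa>0$, and choose $\theta$ continuous in time. Define $\Phi(t,\zeta)$ by
\begin{equation}\label{ZS}
\partial_t\Phi=A\Phi,\qquad\Phi(0,\zeta)=I,\qquad A(t,\zeta)=\begin{pmatrix}\kappa\zeta&\Omega(t)/2\\-\Omega(t)/2&-\kappa\zeta\end{pmatrix}.
\end{equation}
This is a Zakharov--Shabat system. The matrix $\Phi$ is entire in $\zeta$, real for real $\zeta$, and has determinant $1$.

\begin{lemma}\label{evol}
We have $L(t,\zeta)=\Phi(t,\zeta)L(0,\zeta)\Phi(t,\zeta)^T$ and, for finite $k$,
\[ G_k(t)=\Phi(t,\omega_k)G_k(0)\Phi(t,\omega_k)^T.\]
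If $u$ is smooth, then for every $k$ the pair $e^{-i\theta/2}(U^*X_k,U^*Y_k)^T$ solves $\dot\psi=A(t,\omega_k)\psi$.
\end{lemma}

\begin{proof}
Let $u$ be smooth. Since $\dot\theta=-\Omega$, \eqref{lax} gives
\[ \dot u_k=Bu_k+\kappa q_k,\qquad\dot q_k=Bq_k-i\Omega q_k+\kappa\omega_k^2u_k,\]
which is the last assertion. Hence $\dot G_k=A(\omega_k)G_k+G_kA(\omega_k)^T$. The matrix $\tilde G_k$ satisfies the same equation with $-\omega_k$, because $\Sigma A(\zeta)\Sigma^T=A(-\zeta)$. Now
\[ L=\sum_k\frac\zeta{\omega_k}\Big(\frac{G_k}{\zeta-\omega_k}-\frac{\tilde G_k}{\zeta+\omega_k}\Big),\qquad A(\pm\omega_k)=A(\zeta)-\kappa(\zeta\mp\omega_k)D,\]
with $D=\operatorname{diag}(1,-1)$. Therefore
\[ \dot L=AL+LA^T-\kappa\zeta(DL_\infty+L_\infty D)=AL+LA^T.\]
For non-real $\lambda$, the entries of $L$ are combinations of matrix elements of $(\lambda-K^2)^{-1}$, and are continuous on $\{u\in H^{1/2}_+\mid J\neq0\}$. So the formula for $L$ extends to $H^{1/2}_+$ by approximation. The formula for $G_k$ follows by taking residues.
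\end{proof}

\subsection{Decay of $u_k$ and $w_k$}

\begin{prop}\label{decay}
Let $u_0\in H^{1/2}_+$ with $J\neq0$, and let $k$ be finite. As $t\to\pm\infty$,
\[ \log\eps_k(t)=-\kappa\,g(\sigma_k^2)\,|t|+o(|t|).\]
If $u_0$ is rational, the error is $O(1)$.
\end{prop}

\begin{proof}
If $\ell_k\neq0$, then $|\ell_k|\leq\eps_k^2\leq\Omega$ and $g(\sigma_k^2)=0$, so there is nothing to prove. Assume $\ell_k=0$. Then $\omega_k$ belongs to $\mathcal O=\{\zeta\mid\re\zeta>0,\ \lambda\notin E\}$. We view $g$ as a function of $\zeta$, and denote by $|\cdot|$ the Hilbert--Schmidt norm of matrices.

On the upper half-plane, let $\delta=\sqrt{-\det L}$ be the branch which tends to $2\kappa$ at infinity. It does not depend on $t$. It has real boundary values on $\mathcal O\cap\R$, so it extends holomorphically to $\mathcal O$ by reflection. Put
\[ N_\pm(t,\zeta)=L(t,\zeta)\mp\delta(\zeta)\Sigma,\qquad Z_\pm(t,\zeta)=\Phi(t,\zeta)N_\pm(0,\zeta).\]
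Then $\det N_\pm=0$. Since $\Phi\Sigma\Phi^T=\Sigma$, we have $N_\pm(t)=Z_\pm(t)\Phi^T$.

\emph{Step 1: boundary estimates.} Solutions of $\dot\psi=A\psi$ satisfy
\begin{equation}\label{psi}
\frac d{dt}|\psi|^2=2\kappa\re\zeta\,\big(|\psi_1|^2-|\psi_2|^2\big).
\end{equation}
Hence $\|\Phi\|\leq e^{\kappa|t|\re\zeta}$ for $\re\zeta\geq0$, and $|Z_\pm(t)|=|N_\pm(0)|$ on the imaginary axis.

At real points with $\lambda\in E$, away from the singularities, the boundary values of $\delta$ are purely imaginary. There $N_\pm$ is Hermitian of rank at most one, so $N_\pm N_\pm^*=(\tr L)N_\pm$ and
\[ |Z_\pm(t)|^2=\tr L(0,\zeta)\,\tr L(t,\zeta).\]

As $|\zeta|\to\infty$, uniformly in $t$,
\[ N_+=\begin{pmatrix}0&-4\kappa\\0&0\end{pmatrix}+O(|\zeta|^{-1}),\qquad N_-=\begin{pmatrix}0&0\\-4\kappa&0\end{pmatrix}+O(|\zeta|^{-1}).\]
The columns of $Z_\pm(t)$ lie in the range of $N_\pm(t)$. So \eqref{psi} gives $\partial_t\log|Z_\pm|=\pm\kappa\re\zeta+O(|\zeta|^{-1})$. Since $g-\re\zeta\to0$, for each fixed $t$ the function $\log|Z_\pm|\mp\kappa tg$ tends to $\log(4\kappa)$ at infinity.

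\emph{Step 2: the maximum principle.} Let $\mathcal D$ be a closed disc with centre $\omega_\infty$ and radius $\rho<\omega_\infty$, whose boundary contains no $\omega_j$. Consider the finite product
\[ r(\zeta)=\prod_{\omega_j\notin\mathcal D}\frac{\zeta-\omega_j}{\zeta+\omega_j}.\]
By \eqref{L}, $rL$ is bounded on $\{\re\zeta\geq0\}\setminus\mathcal D$, uniformly in $t$, and so is $r\delta$. The function $v_\pm=\log|rZ_\pm|\mp\kappa tg$ is subharmonic on $\mathcal O\setminus\mathcal D$. By Step 1, its upper limit is at most $C_\rho+C_0|t|$ on $\partial\mathcal D$, with $C_0$ independent of $\rho$. It is at most $C_\rho$ on the rest of the boundary, including at infinity. Therefore
\[ v_\pm(t,\zeta)\leq C_\rho+\frac{C_0|t|}{\log(\omega_\infty/\rho)}\log\Big|\frac{\zeta+\omega_\infty}{\zeta-\omega_\infty}\Big|.\]
Fix a small closed disc $\mathcal D_k\subset\mathcal O$ centred at $\omega_k$, containing no other $\omega_j$ and no zero of $\delta$. As $\rho$ can be taken arbitrarily small, we obtain, for both signs and uniformly on $\mathcal D_k$,
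\begin{equation}\label{Zbound}
\log|(\zeta-\omega_k)Z_\pm(t,\zeta)|\leq\pm\kappa tg+o(|t|).
\end{equation}
In the rational case we remove no disc, and let $r$ be the product over all $j$. Then $v_\pm\leq C$, and the error in \eqref{Zbound} and below is $O(1)$.

\emph{Step 3: conclusion.} Write $G_k(0)=\psi\psi^T$ with $\psi\in\R^2\setminus\{0\}$. By Lemma \ref{evol}, $\eps_k(t)=|\Phi(t,\omega_k)\psi|$. At $\zeta=\omega_k$, the left side of \eqref{Zbound} equals $\log(\eps_k(t)\eps_k(0))$. Choosing the sign opposite to that of $t$ gives the upper bound on $\eps_k$.

Next, $Z_--Z_+=2\delta\Phi\Sigma$, so \eqref{Zbound} yields $\log\|\Phi\|\leq\kappa|t|g+o(|t|)$ on $\partial\mathcal D_k$. By subharmonicity this also holds at $\omega_k$. Since $\det\Phi=1$, we have $\eps_k(t)\geq|\psi|/\|\Phi(t,\omega_k)\|$, which gives the lower bound.
\end{proof}

\section{Growth of Sobolev norms}\label{S4}

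\subsection{The frequency scale of an eigenspace}

For $n\geq0$, computing a Hilbert--Schmidt norm in two bases gives
\begin{equation}\label{tau}
\tau(n):=\sum_{j>n}(j-n)|\hat u(j)|^2=\|S^{*n}K\|_{HS}^2=\sum_{k<\infty}\sigma_k^2\|S^{*n}P_k\|_{HS}^2.
\end{equation}
Note that $\sum_{j\geq2n}j|\hat u(j)|^2\leq2\tau(n)$. The next result says that $F_k$ lives at frequency roughly $\eps_k^{-2}$.

\begin{prop}\label{loc}
Let $k$ be finite and $p$ admissible. Along a solution, for all $t\in\R$ and $n\geq1$,
\[ \frac34-C\eps_k\,n^{\frac12+\frac1p}\leq\|S^{*n}P_k\|\leq C\eps_k^{-1}n^{-\frac12+\frac1p}.\]
If $\dim F_k=1$, then $C$ depends only on the quantities listed in Lemma \ref{Lp}.
\end{prop}

\begin{proof}
Let $\frac1r=\frac12-\frac1p$. Lemma \ref{Lp} gives $\|e_k\|_{L^p}\leq C/\eps_k$. By Lemma \ref{point}, which is not needed if $\dim F_k=1$, the same bound holds for all unit vectors $h\in F_k$. Using $H^{1/p}\subset L^r$, we get
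\[ \|S^{*n}Kh\|=\|\Pi(\bar h\,S^{*(n+1)}u)\|\leq\|h\|_{L^p}\|S^{*(n+1)}u\|_{L^r}\leq C\eps_k^{-1}n^{\frac1p-\frac12}.\]
As $K/\sigma_k$ maps $F_k$ isometrically onto itself, this is the upper bound.

For the lower bound, let $h\in F_k$ be a unit eigenvector of $P_kS^*|_{F_k}$, with eigenvalue $\mu$, $|\mu|\leq1$. By \eqref{comm}, $|(h|u)|+|(h|1)|\leq C\eps_k$, and
\[ S^*h-\mu h=(I-P_k)S^*h=(h|u)R_kS^*u-(h|1)R_kS^*w.\]
Since $(1-\mu z)h=(h|1)+z(S^*h-\mu h)$, Lemma \ref{Lp} gives $\|(1-\mu z)h\|_{L^p}\leq C\eps_k$. There is a point $z_0$ of the unit circle such that $|1-\mu z|\geq\frac12|z-z_0|$ for $|z|=1$. Let $I_n$ be the arc of measure $1/(16n)$ centred at $z_0$. By H\"older's inequality,
\[ \|h\|_{L^2(\mathbb T\setminus I_n)}\leq C\eps_k\,\big\||z-z_0|^{-1}\big\|_{L^r(\mathbb T\setminus I_n)}\leq C\eps_k\,n^{\frac12+\frac1p}.\]
On the other hand, $\sum_{j<n}\hat h(j)z^j$ is bounded by $\sqrt n$, so $\|h\|_{L^2(I_n)}\leq\frac14+\|S^{*n}h\|$. We conclude by adding these two inequalities.
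\end{proof}

\begin{cor}\label{sob}
Let $s>\frac12$. For finite $k$ and admissible $p$,
\begin{equation}\label{lower}
\|u(t)\|_{H^s}\geq C^{-1}\eps_k(t)^{-\frac{2s-1}{1+2/p}}.
\end{equation}
If $u_0$ is rational and not constant, and $\eps=\min_{k<\infty}\eps_k$, then
\begin{equation}\label{equiv}
C^{-1}\eps(t)^{1-2s}\leq\|u(t)\|_{H^s}\leq C\eps(t)^{1-2s}.
\end{equation}
\end{cor}

\begin{proof}
Since $\|u\|_{H^s}\geq\sqrt Q$, it suffices to prove \eqref{lower} when $\eps_k$ is small. Let $n$ be the largest integer such that $C\eps_kn^{1/2+1/p}\leq\frac14$. Then $\sigma_k^2/4\leq\tau(n)\leq n^{1-2s}\|u\|_{H^s}^2$, which gives \eqref{lower}.

In the rational case take $p=\infty$. The left inequality of \eqref{equiv} is then \eqref{lower}. By Proposition \ref{loc}, there is an integer $n\leq C\eps^{-2}$ such that $S^{*n}$ has norm at most $\frac12$ on $\Ran K$. This space is invariant under $S^*$, because $S^*K=KS$. Thus $\tau(jn)\leq4^{-j}M$, and
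\[ \sum_mm^{2s}|\hat u(m)|^2\leq\sum_{j\geq0}\big(2(j+1)n\big)^{2s-1}\,2\tau(jn)\leq Cn^{2s-1}.\qedhere\]
\end{proof}

\subsection{An energy estimate}

For non-rational data, the upper bound needs one more ingredient.

\begin{lemma}\label{energy}
Let $u$ be a solution in $H^s_+$, $s>\frac12$, and let $y=\sum n^{2s}|\hat u(n)|^2$. For all integers $m\geq1$ and all $\eta\in(0,1)$,
\[ |\dot y|\leq C\big(\eta+\sqrt{\tau(m)}\big)\,y+C(m/\eta)^{2s-1},\]
where $C$ depends only on $s$, $|J|$ and $M$.
\end{lemma}

\begin{proof}
Writing \eqref{quad} in Fourier variables, we find
\[ \dot y=2\im\Big(\bar J\sum_{a,b\geq0}\big((a+b)^{2s}-a^{2s}-b^{2s}\big)\hat u(a)\hat u(b)\overline{\hat u(a+b)}\Big).\]
For $a\leq b$, the weight lies between $0$ and $Cab^{2s-1}$. Splitting $b$ into dyadic blocks $[n,2n)$ and using the Cauchy--Schwarz inequality, we get
\[ |\dot y|\leq C\sum_{n\text{ dyadic}}\beta_ny_n,\qquad\beta_n=\frac1n\sum_{a<2n}a|\hat u(a)|,\qquad y_n=\sum_{n\leq b<4n}b^{2s}|\hat u(b)|^2.\]
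We always have $\beta_n\leq C\sqrt M$, so the terms with $n<m/\eta$ contribute at most $C(m/\eta)^{2s-1}$. For $n\geq m/\eta$, separating $a<2m$ from $a\geq2m$ gives $\beta_n\leq C(\eta+\sqrt{\tau(m)})$. Finally $\sum y_n\leq2y$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We may assume $J\neq0$. Write $\gamma=\gamma(u_0)$, and let $\tau_t$ be the function \eqref{tau} at time $t$. The $k$-th term of the last series in \eqref{tau} is at most $\sigma_k^2\dim F_k$, which is summable and independent of $t$.

(i) The orbit is relatively compact in $H^{1/2}$ if and only if $\sup_t\tau_t(n)\to0$ as $n\to\infty$. If $\gamma=0$, then $\eps_k^2\geq|\ell_k|>0$ for all finite $k$, and this convergence follows from Proposition \ref{loc} by dominated convergence. If $\gamma>0$, some $\eps_k(t)$ tends to $0$ by Proposition \ref{decay}. Proposition \ref{loc} then gives $\sup_t\tau_t(n)\geq\sigma_k^2/4$ for all $n$.

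(ii) Combine \eqref{lower} with Proposition \ref{decay}, let $p\to\infty$, and take the supremum over $k$. This shows that the lower limit is at least $(2s-1)\gamma$.

Conversely, let $\gamma'>\gamma$ and $m(t)=\lceil e^{2\gamma'|t|}\rceil$. Choose $p<\infty$ with $(1-2/p)\gamma'>\gamma$. By Propositions \ref{decay} and \ref{loc}, $\|S^{*m(t)}P_k(t)\|\to0$ as $|t|\to\infty$ for each finite $k$. By dominated convergence, $\tau_t(m(t))\to0$. Lemma \ref{energy}, with $\eta$ small and fixed, now gives for large $|t|$
\[ |\dot y|\leq(2s-1)\gamma'y+Ce^{2(2s-1)\gamma'|t|}.\]
Hence $y\leq Ce^{2(2s-1)\gamma'|t|}$ by Gronwall's lemma. We let $\gamma'\to\gamma$. \qed

\section{The case of $\V(d)$: quasi-periodicity and integrability}\label{S5}

\subsection{Proof of Theorem \ref{T3}}

Part (ii) follows from \eqref{equiv} and Proposition \ref{decay}. For part (i), the cases $J=0$ and $d\leq1$ are trivial. So we assume $d\geq2$, $J\neq0$ and $\ell_k\neq0$ for all finite $k$. By \eqref{equiv}, the orbit is bounded in every $H^s$.

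\emph{Step 1: Dubrovin's equations.} The matrix $L$ is rational in $\zeta$, and all its residues are positive definite. Between two consecutive poles, both of its eigenvalues decrease strictly from $+\infty$ to $-\infty$. There the set $\{\det L\leq0\}$, which does not depend on $t$, is of one of two types. Either it is a single point, at which $L=0$, or it is a nontrivial segment whose endpoints are simple zeros of $\det L$. Let $[a_j,b_j]$, $1\leq j\leq m$, be the nontrivial segments.

Multiply $L$ by the monic polynomial whose roots are its poles, and divide by the monic polynomial whose roots are the single points above. We obtain a polynomial matrix $\left(\begin{smallmatrix}\mathsf a&\mathsf b\\\mathsf b&\mathsf c\end{smallmatrix}\right)$. By \eqref{L}, $\mathsf a$ and $\mathsf c$ have leading term $\Omega\zeta^m$, and $\mathsf b$ has leading term $-2\kappa\zeta^{m+1}$. As $L_{11}$ vanishes between any two consecutive poles,
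\[ \mathsf a=\Omega\prod_{j=1}^m(\zeta-\mu_j),\qquad\mu_j\in[a_j,b_j].\]
The polynomial $\mathsf r=\mathsf b^2-\mathsf a\mathsf c$ is conserved, and Lemma \ref{evol} gives
\begin{equation}\label{abc}
\dot{\mathsf a}=2\kappa\zeta\mathsf a+\Omega\mathsf b,\qquad\dot{\mathsf b}=\tfrac12\Omega(\mathsf c-\mathsf a).
\end{equation}
In particular, the coefficient $\mathsf b_m$ of $\zeta^m$ in $\mathsf b$ is conserved.

Put $y_j=\mathsf b(\mu_j)$. The point $(\mu_j,y_j)$ moves on the smooth oval $\{y^2=\mathsf r(\mu),\ a_j\leq\mu\leq b_j\}$, on which $d\mu/y=2\,dy/\mathsf r'(\mu)$ is a smooth nonvanishing form. The value of this form on the velocity is
\begin{equation}\label{dub}
-\frac{\Omega}{\mathsf a'(\mu_j)}=-\prod_{l\neq j}(\mu_j-\mu_l)^{-1}.
\end{equation}
This follows from the first equation of \eqref{abc} if $y_j\neq0$. If $y_j=0$, it follows from the second one, since then $\dot y_j=\frac12\Omega\mathsf c(\mu_j)$ and $\mathsf r'(\mu_j)=-\mathsf a'(\mu_j)\mathsf c(\mu_j)$.

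Let $\mathcal T$ be the product of the ovals (a point if $m=0$), and let $\vartheta_i=\sum_j\mu_j^i\,d\mu_j/y_j$. The closed forms $\vartheta_0,\dots,\vartheta_{m-1}$ are independent at each point, by Vandermonde's determinant. Their dual vector fields commute, and identify $\mathcal T$ with the quotient of $\R^m$ by a lattice. By \eqref{dub} and Lagrange interpolation, their values on the velocity are $0,\dots,0,-1$. So the motion on $\mathcal T$ is linear. Every smooth closed $1$-form on $\mathcal T$ is a constant combination of these forms plus an exact form. Hence its integral along the trajectory is the sum of a linear function and a quasi-periodic function.

\emph{Step 2: the matrix $\Phi$.} The coefficient of $\zeta^m$ in the first equation of \eqref{abc} gives $\dot\Omega/\Omega=\mathsf b_m-2\kappa\sum\mu_j$. The value of $\vartheta_m$ on the velocity is $-\sum\mu_j$. As $\log\Omega$ is bounded, Step 1 shows that it is quasi-periodic. So is $\mathsf a$, and so is $\mathsf b$, by interpolation at the points $\mu_j$.

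Let $\zeta$ be real with $\mathsf r(\zeta)<0$, and put $\nu=\sqrt{-\mathsf r(\zeta)}$. As in the proof of Proposition \ref{decay}, $\Phi$ transports the range of $\left(\begin{smallmatrix}\mathsf a&\mathsf b\\\mathsf b&\mathsf c\end{smallmatrix}\right)-i\nu\Sigma$. So $\dot\psi=A\psi$ has a nonzero solution $\psi=x\,\big(1,(\mathsf b+i\nu)/\mathsf a\big)^T$, where
\[ \frac{\dot x}x=\kappa\zeta+\frac\Omega2\,\frac{\mathsf b+i\nu}{\mathsf a}=\frac{\dot{\mathsf a}}{2\mathsf a}+\frac{i\nu}2\prod_j(\zeta-\mu_j)^{-1}.\]
The last product is the value on the velocity of the smooth real closed form $\sum_j\frac{d\mu_j}{(\mu_j-\zeta)y_j}$, or is $1$ if $m=0$. Thus $\psi$ is quasi-periodic. Since $\psi$ and $\bar\psi$ are independent solutions, $\Phi(\cdot,\zeta)$ is quasi-periodic.

This applies at each pole $\omega_k$, where the polynomial matrix is a nonzero multiple of $G_k$. It also applies at $\zeta=0$, where $L$ vanishes and the polynomial matrix is a nonzero multiple of $L'(0)$. Now $\Phi(t,0)$ is the rotation of angle $(\theta(t)-\theta(0))/2$. So $e^{i\theta/2}$ and $J$ are quasi-periodic, and by Lemma \ref{evol} so are $U^*u$ and $U^*w$.

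\emph{Step 3: recovering $u$.} The function $(1|u)$ is quasi-periodic. For odd $d$ this follows from \eqref{linf}, as $\|u_\infty\|^2\geq\ell_\infty/(2Q)$. For even $d$, pairing the first identity of \eqref{comm} with $K^{-2}u\in\Ran K$ gives
\[ (1|u)=\frac{(w|K^{-2}u)}{1+(u|K^{-2}u)},\]
which is a function of $U^*u$ and $U^*w$. The same identity now shows that $f=U^*(I-P_\infty)1$ is quasi-periodic, since $K_{u_0}^2f=U^*w-(1|u)U^*u$.

Let $\mathsf S(t)$ be the restriction of $U^*S^*U$ to the finite-dimensional space $\Ran K_{u_0}$. Since $S^*u=K1$, \eqref{shift} reads $\dot{\mathsf S}=-i\bar J(\cdot|f)K_{u_0}f$. By the classical theorem of Bohl and Bohr, a bounded primitive of a quasi-periodic function is quasi-periodic. As $\|\mathsf S\|\leq1$, this applies to $\mathsf S$. Finally,
\[ \hat u(j+1)=(\mathsf S^jK_{u_0}f|f),\qquad j\geq0.\]
So all the Fourier coefficients of $u$ are continuous functions on one torus, in which we may assume the linear flow to be dense. The orbit being bounded in every $H^s$, the Fourier series converges in every $H^s$, uniformly on this torus. \qed

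\subsection{Proof of Theorem \ref{T1}}

(i) Let $n=d-N$. When $d$ is odd, we use the index $n=N+1$ in place of $\infty$. The $d$ functions
\[ \tr K^{2j}\quad(1\leq j\leq N),\qquad\sum_k\sigma_k^{2j}\ell_k=(K^{2j}(2Q+K^2)u|u)-(K^{2j}w|w)\quad(0\leq j<n)\]
are real analytic on the connected manifold $\V(d)$. The map $\mathcal I$ is defined outside the zero set of a discriminant, which is also real analytic. Where it is defined, it is related to these $d$ functions by a local diffeomorphism of $\R^d$, by Vandermonde's determinant. So it suffices to find one point where $\mathcal I$ is defined and has rank $d$.

We use the inverse spectral theorem \cite[Theorem 1.0.3 and Proposition 3.2.1]{GG3}, with all angles equal to zero. Let $\rho_1>\sigma_1>\dots>\rho_n>\sigma_n\geq0$, with $\sigma_n=0$ exactly when $d$ is odd. There is $u\in\V(d)$, depending smoothly on these parameters, such that $H^2$ and $K^2$ have the eigenvalues $\rho_j^2$ and $\sigma_k^2$, and $u=\sum_ju_j^H$ with $Hu_j^H=\rho_ju_j^H$. Moreover
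\[ \|u_j^H\|^2=(\rho_j^2-\sigma_j^2)\prod_{i\neq j}\frac{\rho_j^2-\sigma_i^2}{\rho_j^2-\rho_i^2},\qquad\|u_k\|^2=(\rho_k^2-\sigma_k^2)\prod_{i\neq k}\frac{\rho_i^2-\sigma_k^2}{\sigma_i^2-\sigma_k^2}.\]
From $H^2=K^2+(\cdot|u)u$ we get $(u_j^H|u_k)=\|u_j^H\|^2\|u_k\|^2/(\rho_j^2-\sigma_k^2)$. Since $w-\sigma_ku=\sum_j(\rho_j-\sigma_k)u_j^H$, it follows that
\[ w_k=\xi_ku_k,\qquad\xi_k=\sigma_k+\sum_j\frac{\|u_j^H\|^2}{\rho_j+\sigma_k},\qquad\ell_k=\|u_k\|^2(2Q+\sigma_k^2-\xi_k^2).\]
Take $\rho_j^2=\sigma_j^2+h^2x_j$ with $x_j>0$ and $h>0$ small, so that $Q=h^2\sum x_j$. As $h\to0$, these formulae give, locally in $C^1$ with respect to $x$,
\[ h^{-4}\ell_k\longrightarrow l_k(x)=2x_k\sum_jc_{kj}x_j,\qquad c_{kk}=\frac12,\quad c_{kj}=\frac{\sigma_j}{\sigma_j+\sigma_k}\quad(j\neq k).\]
For $j,k\leq N$,
\[ \sigma_kx_j\frac{\partial l_k}{\partial x_j}=\sigma_kl_k\,\delta_{jk}+\frac{2(\sigma_jx_j)(\sigma_kx_k)}{\sigma_j+\sigma_k}.\]
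This matrix is positive definite, because $l_k>0$ and the Cauchy matrix $(1/(\sigma_j+\sigma_k))$ is nonnegative. If $d$ is odd, then $l_1,\dots,l_N$ do not depend on $x_n$, and $\partial l_n/\partial x_n>0$. In both cases $\partial\ell/\partial x$ is invertible for small $h$. As $\sigma_1,\dots,\sigma_N$ are free parameters, $\mathcal I$ has rank $d$ at such a point.

(ii) Suppose that $J\neq0$ and $\ell_k=0$ for some $k\leq N$. Then the level set contains an orbit which is not relatively compact, by Theorem \ref{T2}.

Suppose now that $\ell_1\cdots\ell_N\neq0$. On the level set, $Q$ and the spectrum are fixed, the nonzero eigenvalues are simple, and $\eps_k^2\geq|\ell_k|$. The constants in Proposition \ref{loc}, hence in \eqref{equiv}, are therefore uniform. So the level set is bounded in $H^1$ and relatively compact in $H^{1/2}$. Any limit point has the same spectrum and the same $Q,\ell_1,\dots,\ell_N$. It thus has the same $\ell_\infty=Q^2-\sum_{k\leq N}\ell_k$, and belongs to $\V(d)$. Hence the level set is compact.

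By (i) and Sard's theorem, almost every point of $\V(d)$ lies on a regular level set with $\ell_1\cdots\ell_N\neq0$. The components of $\mathcal I$ Poisson-commute \cite[Theorem 2]{Th3}, and $|J|^2$ is a function of $\mathcal I$. The last assertion is therefore the Arnold--Liouville theorem. \qed

\section{Generic smooth solutions}\label{S6}

\subsection{Density of exponentially growing solutions}

\begin{prop}\label{dense}
Let $v$ be a polynomial of degree $N\geq1$ with $J(v)\neq0$. For every small $\epsilon>0$, there is $\eta\in\C$ with $|\eta|<1$ such that
\[ u=v+\epsilon z^{2N+1}(1+\eta z+z^2)\]
satisfies $\gamma(u)>0$.
\end{prop}

\begin{proof}
View the polynomials of degree at most $2N+2$ as a real Euclidean space. The operator $K_u=K_v+\epsilon K'$ is symmetric on this space and vanishes on its orthogonal complement. In this space, the kernel of $K_v$ consists of the multiples of $z^N$. Let $P$ be the orthogonal projector onto it. The operator $PK'P$ is
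\[ z^N\sum_jh_jz^j\longmapsto z^N\big[(\bar h_0+\eta\bar h_1+\bar h_2)+(\eta\bar h_0+\bar h_1)z+\bar h_0z^2\big].\]
For $\eta=0$, it has $1$ as a simple eigenvalue over $\R$, with eigenvector $z^{N+1}$.

For $e=e'+\epsilon e''$ with $e'\in\Ran P$ and $e''\in\ker P$, the equation $K_ue=\epsilon\mu e$ becomes
\[ PK'e=\mu e',\qquad K_ve''+(I-P)K'e=\epsilon\mu e''.\]
By the implicit function theorem, this system has a solution $(\mu,e)$ with $\mu$ real and $\|e\|=1$, which is smooth in $(\epsilon,\eta)$ near $(0,0)$ and equals $(1,z^{N+1})$ there. The small eigenvalues of $K_u$, divided by $\epsilon$, converge with multiplicities to those of $PK'P$ on $\Ran P$. So $\epsilon\mu$ is simple over $\R$ for small $\epsilon>0$ and small $\eta$. Multiplication by $i$ exchanges the eigenspaces of $K_u$ for $\pm\epsilon\mu$. Hence $\epsilon^2\mu^2$ is a nonzero eigenvalue of $K_u^2$, with eigenspace $\C e$. The corresponding conservation law is
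\[ \ell(\epsilon,\eta)=(2Q+\epsilon^2\mu^2)|(u|e)|^2-|(w|e)|^2.\]
We show that it changes sign.

At $\epsilon=0$, write $e=z^N\sum h_jz^j$. The equations $\bar h_0=\mu h_2$ and $\bar h_0+\eta\bar h_1+\bar h_2=\mu h_0$ give $\bar h_0=-\eta+O(|\eta|^2)$. Therefore
\[ (v|e)=-\hat v(N)\,\eta+O(|\eta|^2).\]
By \eqref{linf}, $\ell(0,\eta)=(2Q(v)-|\hat v(0)|^2)|(v|e)|^2$. So for a fixed small $\eta_0\neq0$, we have $\ell(\epsilon,\eta_0)>0$ when $\epsilon$ is small. On the other hand, the implicit function theorem provides $\eta(\epsilon)\to0$ such that $(u|e)=0$. Since $\eps_k>0$ for every finite $k$, we then have $(w|e)\neq0$, and $\ell(\epsilon,\eta(\epsilon))<0$.

Thus $\ell(\epsilon,\cdot)$ vanishes on the segment from $\eta(\epsilon)$ to $\eta_0$. As $J(u)\neq0$ for small $\epsilon$, we conclude by \eqref{crit}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Nonconstant polynomials with $J\neq0$ are dense in $C^\infty_+$, so the first assertion follows from Proposition \ref{dense}. For $j\geq1$, consider the subsets of $C^\infty_+$
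\begin{align*}
O_j&=\{u_0\mid\exists t>j,\ \|u(t)\|_{H^{1/2+1/j}}>j\phi(t)\},\\
O_j'&=\{u_0\mid\exists t>j,\ \|u(t)-u_0\|_{H^j}<1/j\}.
\end{align*}
They are open, because the flow is continuous on $H^s_+$ for $s>\frac12$. By Theorem \ref{T2}, $O_j$ contains all the smooth data with $\gamma>0$, so it is dense. By Theorem \ref{T3}, $O_j'$ contains all the rational data with $\gamma=0$. These are dense in each $\V(d)$ by Theorem \ref{T1}, hence in $C^\infty_+$. By Baire's theorem, $\bigcap_j(O_j\cap O_j')$ is a dense $G_\delta$ set, and its elements have the stated properties. \qed

\end{document}
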